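\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sun}{\mathrm{Sun}}
\newcommand{\ii}{\mathbf{i}}

\title{Planting Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sunflower with $p$ petals consists of $p$ sets, any two of which meet in the same set. We show that for every $\epsilon>0$, more than $((1+\epsilon)p+C_\epsilon\log k)^k$ sets of size $k$ always include such a sunflower. This turns the product $p\log k$ in the bounds of Rao and of Bell, Chueluecha and Warnke into a sum, and the new base is asymptotically optimal whenever $p/\log k\to\infty$. When $k^5\log p=o(p)$, we show that the extremal number itself is $(1+o(1))p^k$. The proofs compare planting a spread set in a random set with slightly raising the density of the random set.
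\end{abstract}

\section{Introduction}

Distinct sets $S_1,\dots,S_p$ form a \emph{$p$-sunflower} if $S_i\cap S_j$ is the same for all $i\ne j$. Let $\Sun(p,k)$ be the largest size of a family of $k$-element sets with no $p$-sunflower. How quickly does this number grow? Erd\H{o}s and Rado \cite{ER} proved that
\[
(p-1)^k\le \Sun(p,k)\le k!\,(p-1)^k,
\]
and conjectured that the \emph{base} $\Sun(p,k)^{1/k}$ is bounded by a function of $p$ alone. Throughout, $p,k\ge2$ and logarithms are natural.

Alweiss, Lovett, Wu and Zhang \cite{ALWZ} reduced the base to $O(p^3\log k\log\log k)$. Building on their work and on \cite{FKNP}, Rao \cite{Rao} obtained $O(p\log(pk))$, which Bell, Chueluecha and Warnke \cite{BCW} refined to $O(p\log k)$. A preprint of Fukuyama \cite{Fuk} claims $O(p^2\log k/\log\log k)$. Most recently, a preprint of OpenAI \cite{OAI} announces an exponential bound. We have seen only its title, so we do not know how its base depends on $p$, and we make no use of it. In a different direction, Kostochka, R\"odl and Talysheva \cite{KRT} proved that $\Sun(p,k)=(1+o(1))p^k$ when $k$ is fixed and $p\to\infty$.

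Here we determine the base asymptotically whenever $p$ is large compared to $\log k$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $p$ and $k$,
\[
\Sun(p,k)\le\big((1+\epsilon)p+C_\epsilon\log k\big)^k .
\]
In particular, $\Sun(p,k)^{1/k}=(1+o(1))p$ whenever $p/\log k\to\infty$.
\end{theorem}

So the base is always $O(p+\log k)$. For fixed $p$ and large $k$ this is weaker than an exponential bound, and Theorem~\ref{thm:main} does not prove the conjecture of Erd\H{o}s and Rado. Once $p/\log k$ is large, however, it improves on \emph{every} bound of the form $(Cp)^k$ with $C>1$ by a factor exponential in $k$. For smaller $k$ the error term can be made explicit, which extends the theorem of \cite{KRT} from fixed $k$ to $k$ polynomial in $p$.

\begin{theorem}\label{thm:poly}
There is a universal constant $C$ such that $\Sun(p,k)\le\big(p+Cp^{3/4}(k\log p)^{1/4}\big)^k$ for all $p$ and $k$. In particular, $\Sun(p,k)=(1+o(1))p^k$ whenever $k^5\log p=o(p)$.
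\end{theorem}

Following Talagrand \cite{Tal}, call a random set $X\subseteq[n]$ \emph{$r$-spread} if $\Pr[S\subseteq X]\le r^{-|S|}$ for every $S\subseteq[n]$. Both theorems come from the following statement about disjoint sets.

\begin{lemma}\label{lem:pack}
There is a universal constant $C$, and for each $0<\epsilon\le1/2$ a constant $C_\epsilon$, with the following property. Suppose that $k,r\ge2$ satisfy
\[
\text{\rm(a)}\quad r\ge C_\epsilon\log k\qquad\text{or}\qquad\text{\rm(b)}\quad r\ge C\epsilon^{-4}k\log r .
\]
If $X$ is $r$-spread and $1\le|X|\le k$ always, then the support of $X$ contains $\lfloor(1-\epsilon)r\rfloor$ pairwise disjoint sets.
\end{lemma}

Rao \cite{Rao} raised the possibility that spread $O(p)$ already forces $p$ disjoint sets, and Lemma~\ref{lem:pack} confirms this for $p\ge\log k$. The lemma is close to best possible in two ways. First, a uniformly random transversal of $k$ disjoint blocks of size $r$ is $r$-spread, and there are only $r$ disjoint transversals. Second, there are intersecting families with spread $\Omega(\log k/\log\log k)$ \cite{LSZ,ALWZ}, so condition (a) cannot be relaxed by more than a factor of order $\log\log k$.

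The theorems follow by the usual reduction. Given more than $r^k$ sets of size $k$, let $K$ be a maximal set contained in more than $r^{k-|K|}$ of them. Then $|K|<k$. Choose one of the sets containing $K$ uniformly at random, and remove $K$ from it. By maximality the result is $r$-spread, and $p$ disjoint sets in its support give a $p$-sunflower. For Theorem~\ref{thm:main} we may assume $\epsilon\le1$, and we apply case (a) with $\epsilon/(1+\epsilon)$ in place of $\epsilon$. For Theorem~\ref{thm:poly}, take $C$ from case (b) and put $\epsilon=(2Ck(\log p)/p)^{1/4}$. If $\epsilon\le1/2$, then $r=p/(1-\epsilon)\le p+2\epsilon p\le p^2$ satisfies (b). If $\epsilon>1/2$, then Theorem~\ref{thm:main} gives the base $2p+O(\log k)=p+O(\epsilon p)$.

The rest of the paper proves Lemma~\ref{lem:pack}. The arguments of \cite{ALWZ,Rao,BCW} split the ground set into random parts and find one set in each part. A part needs density of order $(\log k)/r$ for this, although the set found there uses each element with probability only $1/r$. We show that the unused density can be recovered.

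\section{Planting a spread set in a random set}

A \emph{$\pi$-random} set contains each element of $[n]$ independently with probability $\pi$. We write $R_\pi$ for such a set, chosen independently of $X$. A family $\mathcal U$ of subsets of $[n]$ is \emph{increasing} if it is closed under taking supersets.

\begin{definition}
For random sets $Y,Y'\subseteq[n]$, write $Y\preceq_\eta Y'$ if $\Pr[Y\in\mathcal U]\le\Pr[Y'\in\mathcal U]+\eta$ for every increasing family $\mathcal U$.
\end{definition}

This relation depends only on the two distributions. It is preserved by taking the union of both sides with the same independent random set, and it is reversed by taking complements. Also, $R_\pi\preceq_0R_{\pi'}$ when $\pi\le\pi'$.

Planting $X$ in $R_\pi$ raises the probability of each element by at most $(1-\pi)/r$. Our main lemma says that, for every increasing family, planting helps no more than raising the density by about this amount.

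\begin{lemma}\label{lem:plant}
Let $0<\epsilon\le1/2$, and let $k,r\ge2$ satisfy condition {\rm(a)} or {\rm(b)} of Lemma~\ref{lem:pack}, with sufficiently large constants $C_\epsilon$ and $C$. Let $X$ be $r$-spread with $|X|\le k$ always, and put $d=(1+\epsilon)/r$. Then for every $\pi\in[\epsilon,1]$,
\[
R_\pi\cup X\ \preceq_{1/(4r)}\ R_{\pi+(1-\pi)d}.
\]
\end{lemma}

A statement of this kind was conjectured by Tran \cite[Conjecture 4.1]{Tran}, who asks for an increment $O(1/r)$ already when $\pi$ has order $(\log k)/r$. Lemma~\ref{lem:plant} does not cover such small densities in general, but it gives the asymptotically optimal increment. To find disjoint sets, we apply it both to a random set and to its complement.

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We use Lemma~\ref{lem:plant} with $\epsilon_0=\epsilon/3$ in place of $\epsilon$. Put $d=(1+\epsilon_0)/r$, $\eta=1/(4r)$, $p=\lfloor(1-\epsilon)r\rfloor$ and $\sigma_j=\epsilon_0+jd$. Since $pd\le1-2\epsilon_0$, we have $\sigma_p\le1-\epsilon_0$. Let $\mathcal U_j$ be the increasing family of sets that contain $j$ pairwise disjoint members of the support of $X$.

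Fix $0\le j<p$ and let $\pi=\sigma_j/(1-d)$. Then
\[
\pi-\pi d=\sigma_j,\qquad \pi+(1-\pi)d=\sigma_{j+1},
\]
and $\pi\in[\sigma_j,\sigma_{j+1}]\subseteq[\epsilon_0,1-\epsilon_0]$. Lemma~\ref{lem:plant} gives $R_\pi\cup X\preceq_\eta R_{\sigma_{j+1}}$. At density $1-\pi$, it gives $([n]\setminus R_\pi)\cup X\preceq_\eta R_{1-\sigma_j}$, and taking complements yields $R_{\sigma_j}\preceq_\eta R_\pi\setminus X$. If $R_\pi\setminus X\in\mathcal U_j$, then $R_\pi\cup X\in\mathcal U_{j+1}$, because $X$ is one more disjoint set. Therefore
\[
\Pr[R_{\sigma_{j+1}}\in\mathcal U_{j+1}]
\ge\Pr[R_\pi\cup X\in\mathcal U_{j+1}]-\eta
\ge\Pr[R_\pi\setminus X\in\mathcal U_j]-\eta
\ge\Pr[R_{\sigma_j}\in\mathcal U_j]-2\eta .
\]
Every set lies in $\mathcal U_0$, so $\Pr[R_{\sigma_p}\in\mathcal U_p]\ge1-2p\eta\ge1/2$. In particular $\mathcal U_p$ is not empty.
\end{proof}

The main case of Lemma~\ref{lem:plant} is (a). As in \cite{ALWZ,FKNP,Rao}, we cover $X$ in rounds, but we measure progress by the spread of the uncovered part instead of by its size. In each round, a sparse random set $W$, correlated with $X$, covers a small fraction of $X$ with almost no waste. We then hide $W$ in a piece $D$ of $R_\pi$. Conditioned on $D\cup W$, the uncovered part is more spread than $X$ was, so the next round is cheaper. The next two sections supply the tools for these two steps.

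\section{Arrivals and deadlines}

Li \cite{Li} used a signed kernel, going back to Friedgut \cite{Fri}, to show that a spread set can be covered by two correlated random sets. Fang and Wang \cite{FW} adapted the kernel to show that an independent thinning of a spread set can be covered by one random set. The next lemma is a version of their theorem with many levels, proved by the same method. The extra levels will control the part of $X$ that is left uncovered.

Fix $0<\beta<1$ and $r\ge1$. Put $\theta=1/(1+\beta)$ and $h_i=\min(1,\beta\theta^{-i}/r)$ for $i\ge0$. Let $A=(A_v)_{v\in[n]}$ be a vector of independent \emph{arrival times} and $B=(B_v)_{v\in[n]}$ a vector of independent \emph{deadlines}, with values in $\{0,1,2,\dots\}$ and
\[
\Pr[A_v\ge i]=\prod_{j<i}(1-h_j),\qquad \Pr[B_v\ge i]=\theta^i .
\]

\begin{lemma}\label{lem:deadline}
Let $X$ be $r$-spread and independent of $B$. Then $A$ can be coupled with the pair $(X,B)$ so that $A_v\le B_v$ for every $v\in X$.
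\end{lemma}

\begin{proof}
Let $I$ be the first index with $h_I=1$, so that $A_v\le I$. Call values of $A$ and $(X,B)$ \emph{compatible} if $A_v\le B_v$ for all $v\in X$. This depends only on $A$, $X$ and the numbers $\min(B_v,I)$, which take finitely many values. By the max-flow min-cut theorem, it suffices to prove the following: if $F(A)$ and $G(X,B)$ are $\{0,1\}$-valued functions whose product vanishes on all compatible pairs, then $\E F+\E G\le1$.

For $0\le i<I$, define
\[
\phi_i(x)=\one[x=i]-h_i\one[x\ge i],\qquad \psi_i(y)=\one[y=i]-(1-\theta)\one[y\ge i].
\]
The variables $\phi_i(A_v)$ are martingale differences in $i$, so they have mean zero and are pairwise orthogonal. The same holds for the $\psi_i(B_v)$. Moreover, $0<\E\phi_i(A_v)^2\le h_i$ and $\E\psi_i(B_v)^2=(1-\theta)\theta^{i+1}$. Consider the kernel
\[
H(x,y)=1+\sum_{i<I}\frac{\phi_i(x)\psi_i(y)}{h_i\theta^{i+1}} .
\]
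If $y<x\le I$, the terms with $i>y$ vanish, and
\[
H(x,y)=1+\sum_{i<y}(1-\theta)\theta^{-i-1}-\theta^{-y}=0 .
\]
Let $\bar\phi_i,\bar\psi_i$ be $\phi_i,\psi_i$ scaled to have second moment $1$. Then $H(x,y)=1+\sum_{i<I}s_i\bar\phi_i(x)\bar\psi_i(y)$, where
\[
s_i^2\le\frac{1-\theta}{h_i\theta^{i+1}}=\frac{\beta\theta^{-i}}{h_i}=r .
\]

Now sample $A$ independently of $(X,B)$. The product $F(A)G(X,B)\prod_{v\in X}H(A_v,B_v)$ is always zero, because $FG$ vanishes on compatible pairs and the last factor vanishes on all other pairs. For $S\subseteq[n]$ and $\ii\in\{0,\dots,I-1\}^S$, put
\[
\hat F(S,\ii)=\E_A\Big[F(A)\prod_{v\in S}\bar\phi_{i_v}(A_v)\Big],\qquad
\hat G_X(S,\ii)=\E_B\Big[G(X,B)\prod_{v\in S}\bar\psi_{i_v}(B_v)\Big].
\]
Expanding the product and taking expectations gives
\[
0=\E F\cdot\E G+\E_X\Big[\sum_{\emptyset\ne S\subseteq X}\ \sum_{\ii}\hat F(S,\ii)\,\hat G_X(S,\ii)\prod_{v\in S}s_{i_v}\Big].
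\]
By Cauchy--Schwarz,
\[
(\E F\cdot\E G)^2\le\Big(\sum_{S\ne\emptyset,\,\ii}\Pr[S\subseteq X]\,r^{|S|}\hat F(S,\ii)^2\Big)\cdot\E_X\Big[\sum_{S\ne\emptyset,\,\ii}\hat G_X(S,\ii)^2\Big].
\]
Since $X$ is $r$-spread, Bessel's inequality bounds the first factor by $\mathrm{Var}(F)$. It bounds the second by $\E[\mathrm{Var}(G\mid X)]\le\mathrm{Var}(G)$. As $F$ and $G$ are $\{0,1\}$-valued, we get $\E F\cdot\E G\le(1-\E F)(1-\E G)$, which is the same as $\E F+\E G\le1$.
\end{proof}

Let $W$ be the set of elements that arrive at time $0$. An element of $X\setminus W$ must have a positive deadline, so $X\setminus W$ is $(1+\beta)r$-spread. This may fail after conditioning on $W$, but it nearly survives in $L^a$ for some $a>1$. Here and below, $\|f\|_a=(\E|f|^a)^{1/a}$.

\begin{lemma}\label{lem:norm}
For every $0<\beta<1$ and $\lambda>1/(1+\beta)$ there is $a=a(\beta,\lambda)\in(1,2)$ with the following property. For $r\ge1$, every $r$-spread set $X$ can be coupled with a $(\beta/r)$-random set $W$ so that, for every non-empty $S$, the function $f_S(W)=\Pr[S\subseteq X\setminus W\mid W]$ satisfies
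\[
\|f_S\|_a\le m_S^{1/a}\,(\lambda/r)^{|S|},\qquad\text{where } m_S=r^{|S|}\Pr[S\subseteq X]\le1 .
\]
\end{lemma}

\begin{proof}
Take the coupling of Lemma~\ref{lem:deadline} and let $W=\{v:A_v=0\}$, which is $(\beta/r)$-random. Every $v\in X\setminus W$ has $1\le A_v\le B_v$. So $f_S=\sum_{\ii}f_{S,\ii}$, where $\ii$ ranges over $\{1,2,\dots\}^S$ and
\[
f_{S,\ii}(W)=\Pr[S\subseteq X\setminus W\text{ and }B_v=i_v\text{ for all }v\in S\mid W].
\]
We bound $f_{S,\ii}$ in two ways. Since $B$ is independent of $X$,
\[
\|f_{S,\ii}\|_1\le m_S\,r^{-|S|}\prod_{v\in S}(1-\theta)\theta^{i_v}.
\]
On the other hand, the event defining $f_{S,\ii}$ forces $1\le A_v\le i_v$ for all $v\in S$. Given $W$, the arrival times outside $W$ are independent, and $\Pr[A_v\le i\mid A_v\ge1]\le h_1+\dots+h_i\le\theta^{-i-1}/r$. Hence
\[
\|f_{S,\ii}\|_\infty\le r^{-|S|}\prod_{v\in S}\theta^{-i_v-1}.
\]
Write $1/a=1-\tau$ with $0<\tau<1/2$. Using $\|f\|_a\le\|f\|_1^{1-\tau}\|f\|_\infty^{\tau}$ and summing over $\ii$, we obtain $\|f_S\|_a\le m_S^{1/a}(Q/r)^{|S|}$, where
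\[
Q=\sum_{i\ge1}\big((1-\theta)\theta^i\big)^{1-\tau}\theta^{-(i+1)\tau}=\frac{(1-\theta)^{1-\tau}\theta^{1-3\tau}}{1-\theta^{1-2\tau}} .
\]
As $\tau\to0$ we have $Q\to\theta<\lambda$, so any sufficiently small $\tau$ works.
\end{proof}

\section{Hiding a sparse set}

The union of a sparse random set with a much denser one reveals little about the sparse set. We express this as a hypercontractive inequality. The proof has the standard form \cite{Bon}: an inequality for one coordinate, followed by tensorization.

\begin{lemma}\label{lem:hide}
Let $1<a\le2\le q$ and $0<\delta,\zeta\le1$ satisfy $(q\delta)^{a-1}\le(a-1)\zeta^3/64$. Let $W$ be $\delta$-random, let $D$ be $\zeta$-random and independent of $W$, and let $Z=D\cup W$. Then every function $f\ge0$ satisfies
\[
\big\|\E[f(W)\mid Z]\big\|_q\le\|f(W)\|_a .
\]
\end{lemma}

\begin{proof}
The hypothesis implies $q\delta\le1$ and $\delta\le1/2$. First let $n=1$, and view $W$ and $Z$ as bits. We may assume $\E f=1$, so that $f=1+u(W-\delta)$ for some real $u$. Since $f\ge0$, we have $|u|\delta\le1$. Put $m=\min(u^2,|u|^a)$.

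For $s\ge-1$, Taylor's theorem gives $(1+s)^a\ge1+as+\frac{a-1}{2}s^2(1+|s|)^{a-2}$. Apply this with $s=f-1$, which has mean zero. With probability $\delta$ we have $s=u(1-\delta)$, and then $|u|/2\le|s|\le|u|$. So
\begin{equation}\label{eq:lower}
\|f\|_a^a\ge1+\delta\cdot\frac{a-1}{8}\,u^2(1+|u|)^{a-2}\ge1+\frac{a-1}{16}\,\delta m .
\end{equation}

Next write $\E[f\mid Z]=1+g$. Then $\E g=0$. Since $0\le\E[W\mid Z]\le\delta/\zeta$, we have $|g|\le b$, where $b=|u|\delta/\zeta\le1/\zeta$. Thus $\|1+g\|_q\le1+b$. If $qb\le1$, Hoeffding's lemma also gives
\[
\|1+g\|_q\le(\E e^{qg})^{1/q}\le e^{qb^2/2}\le1+qb^2 .
\]
In either case $\|1+g\|_q\le1+y$, where $y=\min(b,qb^2)$. A minimum is at most any weighted geometric mean, so
\[
y\le\min(qb^2,\,q^{a-1}b^a)\le\frac{(q\delta)^{a-1}}{\zeta^2}\,\delta m\le\frac{(a-1)\zeta}{64}\,\delta m .
\]
Since $y\le1/\zeta$, we have $(1+y)^a\le(1+y)^2\le1+4y/\zeta\le1+\frac{a-1}{16}\delta m$. Together with \eqref{eq:lower}, this settles the case $n=1$.

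In general the coordinates of $(W,Z)$ are independent, so the conditional expectation factors as $P'P_n$, where $P_n$ acts on the last coordinate and $P'$ on the others. Let $W',Z'$ denote the first $n-1$ coordinates. The case $n=1$, Minkowski's integral inequality (valid as $a\le q$), and induction on $n$ give, in turn,
\[
\|P_nP'f\|_q\le\Big\|\,\|P'f\|_{L^a(W_n)}\Big\|_{L^q(Z')}\le\Big\|\,\|P'f\|_{L^q(Z')}\Big\|_{L^a(W_n)}\le\|f\|_a .\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:plant}}

We treat the two conditions separately. Only the first needs the preceding two sections.

\subsection*{Case (a): $r\ge C_\epsilon\log k$}

\paragraph{Parameters.} Let $\beta=\epsilon/2$. The ratio $\beta\rho/(\rho-1)$ equals $1+\beta$ at $\rho=1+\beta$, so we can fix $\rho\in(1,1+\beta)$ with $\beta\rho/(\rho-1)\le1+\epsilon$. Fix $\gamma<1$ with $\gamma/\rho>1/(1+\beta)$, let $a=a(\beta,\gamma/\rho)$ be given by Lemma~\ref{lem:norm}, and put $\omega=\rho^{-(a-1)/6}<1$. All of these depend only on $\epsilon$. Round $j\ge0$ will use
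\[
r_j=\rho^jr,\qquad \delta_j=\frac{\beta}{r_j},\qquad \zeta_j=\epsilon(1-\omega)\omega^j,\qquad
q_j=\frac1{\delta_j}\Big(\frac{(a-1)\zeta_j^3}{64}\Big)^{1/(a-1)},
\]
and will fail with probability at most $\eta_j=2kr_j\gamma^{q_j}$. We claim that if $C_\epsilon$ is large enough, then $q_j\ge2$ for all $j$, and
\begin{equation}\label{eq:sums}
\sum_{j\ge0}\zeta_j=\epsilon,\qquad\sum_{j\ge0}\delta_j\le d,\qquad\sum_{j\ge0}\eta_j\le\frac1{8r}.
\end{equation}
The first two sums are geometric series. For the rest, put $y_j=\rho^{j/2}r$. By the choice of $\omega$, we have $q_j=cy_j$ for some $c>0$ depending only on $\epsilon$. If $C_\epsilon$ is large, then every $y\ge C_\epsilon\log k$ satisfies
\[
cy\ge2,\qquad k\gamma^{cy/2}\le1,\qquad \gamma^{cy/2}\le\frac{1-\rho^{-1/2}}{16y^3}.
\]
Since $y_j\ge r$ and $r_j\le y_j^2$, this gives $q_j\ge2$ and $\eta_j\le(1-\rho^{-1/2})/(8y_j)$. Summing over $j$ proves the claim.

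\paragraph{One round.} Let $Y$ be any $r_j$-spread set with $|Y|\le k$. Couple it with a $\delta_j$-random set $W$ by Lemma~\ref{lem:norm}, and let $f_S$ and $m_S$ be as in that lemma. Let $D$ be $\zeta_j$-random and independent of $(Y,W)$. Put $Z=D\cup W$ and $T=Y\setminus W$, so that
\begin{equation}\label{eq:contain}
D\cup Y\subseteq Z\cup T .
\end{equation}
Call a value $z$ of $Z$ \emph{good} if $T$ is $r_{j+1}$-spread conditioned on $Z=z$. We claim that
\begin{equation}\label{eq:good}
\Pr[Z\text{ is not good}]\le\eta_j .
\end{equation}
Since $D$ is independent of $(Y,W)$, we have $\Pr[S\subseteq T\mid Z]=\E[f_S(W)\mid Z]$. For $S\neq\emptyset$, Lemmas~\ref{lem:hide} and~\ref{lem:norm} show that this random variable has $L^{q_j}$ norm at most $m_S^{1/a}(\gamma/r_{j+1})^{|S|}$. By Markov's inequality, it exceeds $r_{j+1}^{-|S|}$ with probability at most
\[
m_S^{q_j/a}\gamma^{q_j|S|}\le m_S\gamma^{q_j|S|}=\Pr[S\subseteq Y]\,(r_j\gamma^{q_j})^{|S|}.
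\]
The sum of these bounds over all non-empty $S$ is $\E[(1+r_j\gamma^{q_j})^{|Y|}]-1\le e^{\eta_j/2}-1\le\eta_j$. This proves \eqref{eq:good}.

\paragraph{All the rounds.} Choose $J$ so large that $n/r_J\le1/(8r)$. Let $D_0,\dots,D_{J-1}$ and $V_0,\dots,V_{J-1}$ be independent, with $D_i$ being $\zeta_i$-random and $V_i$ being $\delta_i$-random. Write $D_{\ge j}=D_j\cup\dots\cup D_{J-1}$, define $V_{\ge j}$ similarly, and put $E_j=\eta_j+\dots+\eta_{J-1}+n/r_J$. We show by downward induction on $j$ that every $r_j$-spread set $Y$ with $|Y|\le k$, independent of the $D_i$, satisfies
\begin{equation}\label{eq:induct}
D_{\ge j}\cup Y\ \preceq_{E_j}\ D_{\ge j}\cup V_{\ge j}.
\end{equation}
For $j=J$, this holds because $\Pr[Y\ne\emptyset]\le n/r_J$.

For $j<J$, carry out one round with $D=D_j$, taking the pair $(Y,W)$ independent of all the $D_i$ and $V_i$. Let $\mathcal U$ be increasing, and condition on a good value $Z=z$. Then $T$ is $r_{j+1}$-spread and has size at most $k$. It is independent of the sets $D_i,V_i$ with $i>j$, whose distribution is unaffected by the conditioning. Apply the induction hypothesis to $T$ and the increasing family $\{S:z\cup S\in\mathcal U\}$. With \eqref{eq:contain}, this gives
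\begin{align*}
\Pr[D_{\ge j}\cup Y\in\mathcal U\mid Z=z]
&\le\Pr[z\cup D_{\ge j+1}\cup T\in\mathcal U\mid Z=z]\\
&\le\Pr[z\cup D_{\ge j+1}\cup V_{\ge j+1}\in\mathcal U]+E_{j+1}.
\end{align*}
Now average over $z$. Since $Z$ has the distribution of $D_j\cup V_j$, and is good except with probability $\eta_j$, we obtain \eqref{eq:induct}.

Finally, take $j=0$ and $Y=X$. By \eqref{eq:sums}, we have $E_0\le1/(4r)$, the set $D_{\ge0}$ is $\pi'$-random for some $\pi'\le\epsilon\le\pi$, and $V_{\ge0}$ is $d'$-random for some $d'\le d$. Add to both sides of \eqref{eq:induct} an independent random set that raises the density of $D_{\ge0}$ to $\pi$. The result is
\[
R_\pi\cup X\ \preceq_{1/(4r)}\ R_{\pi+(1-\pi)d'}\ \preceq_0\ R_{\pi+(1-\pi)d},
\]
as required.

\subsection*{Case (b): $r\ge C\epsilon^{-4}k\log r$}

Here $X$ is so small that we can reveal $Z=R_\pi\cup X$ one element at a time. Write $\mu(S)=\Pr[S\subseteq X]$. For $z\subseteq[n]$, let $\xi_v(z)=\one[v\in z]/\pi-1$ and $\xi_S=\prod_{v\in S}\xi_v$. Define
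\begin{align*}
L_v&=\E_X\Big[\prod_{w\in X,\,w<v}(1+\xi_w)\Big]=\sum_{S\subseteq[v-1]}\mu(S)\,\xi_S &&(1\le v\le n+1),\\
M_v&=\E_X\Big[\one[v\in X]\prod_{w\in X,\,w<v}(1+\xi_w)\Big]=\sum_{S\subseteq[v-1]}\mu(S\cup\{v\})\,\xi_S &&(1\le v\le n).
\end{align*}
The function $L_v$ is the density of the distribution of $Z\cap[v-1]$ with respect to that of $R_\pi\cap[v-1]$. By Bayes' rule,
\begin{equation}\label{eq:bayes}
\Pr\big[v\in Z\ \big|\ Z\cap[v-1]\big]=\pi+(1-\pi)\frac{M_v(Z)}{L_v(Z)} .
\end{equation}
Call $z$ \emph{typical} if $L_v(z)\ge1-\epsilon/3$ and $M_v(z)\le(1+\epsilon/3)/r$ for all $v\in[n]$. For typical $z$ we have $M_v/L_v\le d$.

Generate $Z$ from independent uniform variables $U_v\in[0,1]$, by including $v$ when $U_v$ is at most the probability in \eqref{eq:bayes}. If $Z$ is typical, then it is contained in $\{v:U_v\le\pi+(1-\pi)d\}$, which is a $(\pi+(1-\pi)d)$-random set. So it suffices to show that $Z$ is typical except with probability $1/(4r)$.

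We first bound the probability that $R_\pi$ is not typical. All norms below are taken with respect to $R_\pi$, under which the $\xi_v$ are independent, have mean zero, and satisfy $|\xi_v|\le1/\epsilon$. Bonami's inequality \cite{Bon} states that for $q\ge2$ and independent uniform signs $x_v$,
\[
\Big\|\sum_Sc_S\prod_{v\in S}x_v\Big\|_q^2\le\sum_S(q-1)^{|S|}c_S^2 .
\]
Each $\epsilon\xi_v$ is the conditional expectation of a uniform sign, so Jensen's inequality gives $\|\sum_Sc_S\xi_S\|_q^2\le\sum_S(q/\epsilon^2)^{|S|}c_S^2$.

Put $q=20\log r$, $t=q/(\epsilon^2r)$ and $\sigma^2=e^{kt}-1$. Condition (b) gives $kt\le20\epsilon^2/C$, so for large $C$ we have $\sigma\le\epsilon/(3e)$, and also $k\le r$. Since $\mu(S)\le r^{-|S|}$,
\[
\|L_{n+1}-1\|_q^2\le\sum_{S\ne\emptyset}t^{|S|}\mu(S)\le\sigma^2,\qquad
\|M_v-\mu(\{v\})\|_q^2\le\frac1r\sum_{\emptyset\ne S\subseteq[v-1]}t^{|S|}\mu(S\cup\{v\})\le\frac{\mu(\{v\})\,\sigma^2}{r}.
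\]
The sequence $L_v$ is a martingale. By Doob's maximal inequality, it drops below $1-\epsilon/3$ with probability at most $(3\sigma/\epsilon)^q\le e^{-q}$. By Markov's inequality, $M_v$ exceeds $(1+\epsilon/3)/r$ with probability at most $(r\mu(\{v\}))^{q/2}e^{-q}\le r\mu(\{v\})e^{-q}$. Since $\sum_v\mu(\{v\})\le k$,
\[
\Pr[R_\pi\text{ is not typical}]\le(1+kr)e^{-q}\le r^{-17}.
\]
The distribution of $Z$ has density $L_{n+1}$, and $\|L_{n+1}\|_2\le1+\sigma\le2$. By Cauchy--Schwarz, $Z$ is typical except with probability $2r^{-17/2}\le1/(4r)$. This completes the proof of Lemma~\ref{lem:plant}. \qed

\end{document}
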